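\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\vol}{\operatorname{vol}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\Int}{\operatorname{int}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[SHARP BOUNDS FOR PLURICANONICAL MAPS]{SHARP BOUNDS FOR PLURICANONICAL MAPS IN INTERMEDIATE KODAIRA DIMENSION}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
For a smooth projective variety $X$ of positive Kodaira dimension, we find the optimal range of $m$, in terms of a Seshadri constant, in which $|mK_X|$ defines the Iitaka fibration. We also prove optimal two-sided bounds for the degree of its image and for the plurigenus. Together with the effective Iitaka fibration theorem, these show that $|mK_X|$ computes the Iitaka volume up to a relative error $C/m$, where $C$ depends only on $\dim X$.
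\end{abstract}

\maketitle

\section{Introduction}

The Iitaka fibration and the Iitaka volume of a smooth complex projective variety $X$ are defined through the pluricanonical maps
$$\phi_{mK_X}:X\dashrightarrow \mathbb{P}H^0(X,mK_X)$$
as $m$ tends to infinity. It is natural to ask how much of them is visible in a single degree $m$. For varieties of general type, $\phi_{mK_X}$ is birational once $m$ exceeds a function of the dimension \cite{HM06,Tak06,Tsu06}. Hacon and M$^{\rm c}$Kernan predicted a similar behavior in every Kodaira dimension.

\begin{conjecture}[{\cite[Conjecture 1.7]{HM06}}]\label{conj}
For each $n$ there is an integer $r_n>0$ such that $\phi_{mK_X}$ is birationally equivalent to the Iitaka fibration whenever $\dim X=n$, $\kappa(X)\geq0$ and $r_n$ divides $m$.
\end{conjecture}

Proofs of this conjecture have recently appeared in \cite{OAI26,HLS26}. Our aim is to prove a sharp quantitative form of its conclusion.

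Suppose that $d=\kappa(X)\geq 1$, and let $f:X\to Y$ be a smooth model of the Iitaka fibration, with generic fiber $F$. Write $P_m=h^0(X,mK_X)$, and let $Y_m$ be the closure of the image of $\phi_{mK_X}$. We use three birational invariants. The first is the least $b>0$ with $h^0(F,bK_F)\neq0$. One has $P_m=0$ unless $b$ divides $m$. The second is the Iitaka volume
$$v=\limsup_{m\to\infty}\frac{d!\,P_m}{m^d}.$$
For the third, note that if $P_m>0$, then division by a nonzero section identifies $H^0(X,mK_X)$ with a space of rational functions on $Y$. Let $j(m)$ be the largest $j$ such that this space generates $j$-jets at a general point of $Y$. The Seshadri constant of $K_X$ on $Y$ is
$$\eps=\sup_{P_m>0}\frac{j(m)}{m}.$$
By generic smoothness,
\begin{equation}\label{eq:r}
\dim Y_r=d\quad\Longrightarrow\quad \eps\geq 1/r.
\end{equation}

\begin{theorem}\label{main}
Let $X$ be a smooth projective variety of Kodaira dimension $d\geq1$, and let $m$ be a positive multiple of $b$.
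\begin{enumerate}
\item If $m>1+(d+1)/\eps$, then $\phi_{mK_X}$ is birationally equivalent to $f$, and
$$v\Bigl(m-1-\frac{d+1}{\eps}\Bigr)^d\leq \deg Y_m\leq v\,m^d.$$
\item We have
$$\frac{v}{d!}\prod_{i=1}^d\Bigl(m-1-\frac i\eps\Bigr)\leq P_m\leq\frac{v}{d!}\prod_{i=1}^d\Bigl(m+\frac i\eps\Bigr),$$
where the lower bound is asserted for $m\geq 1+d/\eps$.
\end{enumerate}
\end{theorem}

Nothing is assumed about the variation of $f$, about minimal models, or about the Betti numbers of the fiber, and $\dim X$ does not appear in the bounds. A uniform statement follows. Let $P_{m,l}$ be the dimension of the subspace of $H^0(X,lmK_X)$ spanned by the products of $l$ sections of $mK_X$.

\begin{theorem}\label{uniform}
For each $n$ there is a constant $C_n$ with the following property. Let $X$ be a smooth projective $n$-fold of Kodaira dimension $d\geq1$, and let $m\geq C_n$ be a multiple of $b$. Then $\phi_{mK_X}$ is birationally equivalent to $f$, and each of the ratios
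$$\frac{\deg Y_m}{v\,m^d},\qquad \frac{d!\,P_m}{v\,m^d},\qquad \frac{P_{m,l}}{P_{lm}}\quad(l\geq1)$$
differs from $1$ by at most $C_n/m$.
\end{theorem}

Theorem \ref{uniform} takes the solution of Conjecture \ref{conj} in the preprints \cite{OAI26,HLS26} as an input, through \eqref{eq:r}, and does not reprove it. If one uses the published theorem of \cite{BZ16} instead, the same statement holds with a constant depending on $n$, $b$ and the Betti number $k$ recalled below. Theorem \ref{main} is independent of all three papers.

The bounds are optimal in every intermediate Kodaira dimension, already for fibrations of variation zero.

\begin{theorem}\label{optimal}
Let $n>d\geq1$. Consider smooth projective $n$-folds of Kodaira dimension $d$ whose general Iitaka fibers are isomorphic to a fixed abelian variety.
\begin{enumerate}
\item There is such an $n$-fold with $b=1$ and $\eps=1/2$ for which $\phi_{mK_X}$ is constant when $m=1+(d+1)/\eps$. Moreover, in the ranges of Theorem \ref{main}, both upper bounds are equalities for every even $m$ and both lower bounds are equalities for every odd $m$.
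\item For every $m\geq2$ there is a sequence of such $n$-folds along which the first two ratios of Theorem \ref{uniform} tend to $(1-1/m)^d$.
\end{enumerate}
\end{theorem}

By (2), no divisibility condition on $m$ depending only on $n$ improves the order $1/m$ of the error.

The early results on Conjecture \ref{conj} depend on $b$ and on a bound $k$ for the middle Betti number of a smooth model of the cyclic cover of $F$ defined by $|bK_F|$. Fujino and Mori \cite{FM00} treated $d=1$, and Viehweg and Zhang \cite{VZ09} treated $d=2$. Jiang \cite[Theorems 1.2 and 1.3]{Jia10} obtained a degree $m(n,b,k)$ when $f$ has variation zero and $F$ has a good minimal model, and settled the case $d=n-1$. Birkar and Zhang \cite{BZ16} removed the hypotheses on the variation and on minimal models, and \cite{OAI26,HLS26} remove the dependence on $b$ and $k$. These theorems say that $Y_m$ is birational to $Y$ for all multiples of a certain degree. They do not bound $\deg Y_m$ or $P_m$ from below in terms of $v$.

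For threefolds of general type, Chen and Hacon \cite{CH08} proved $P_m\geq c\,v\,m^3$ for $m\geq m_1$ with absolute constants $c>0$ and $m_1$, and asked about higher dimensions. For a fixed variety, the convergence in Theorem \ref{uniform} is a form of Fujita approximation \cite{LM09,KK12}. For other explicit estimates of Hilbert functions, see \cite{KM83,YZ14,Che14}. When $K_X$ is ample, Demailly's criterion (\cite{Dem92}, \cite[Proposition 5.1.19]{Laz04}) gives birationality for $m>1+2d/\eps$. Theorem \ref{main} replaces $2d$ by $d+1$ and allows fibers of any dimension.

Here is an outline of the proof of Theorem \ref{main}. We expand pluricanonical forms in power series at a very general point of $Y$. Their leading exponents give a Newton--Okounkov body $\Delta\subset\mathbb{R}^d$ of volume $v/d!$, as in \cite{LM09,KK12}. It contains a simplex of size $\eps$ (compare \cite{Ito12,KL15}), and it is Borel-fixed, a property found for big line bundles by Fulger and Lozovanu \cite{FL25}; see Section 3. The key step is Section 4. There we use Koll\'ar's injectivity theorem on $X$ to show that every interior lattice point of $(m-1)\Delta$ produces an $m$-canonical form. This is modeled on the description of adjoint sections on a toric variety, and it avoids the canonical bundle formula. In Section 5 we combine it with Gr\"unbaum's inequality to separate two fibers of $f$. Section 6 counts the lattice points, and Section 7 completes the proofs.

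\section{Preliminaries}

\subsection{Notation and conventions}
The ground field is $\mathbb{C}$, and $\mathbb{N}=\mathbb{Z}_{\geq0}$. The integral and fractional parts of a $\mathbb{Q}$-divisor $D$ are $\lfloor D\rfloor$ and $\{D\}$. We write $e_1,\dots,e_d$ for the standard basis of $\mathbb{R}^d$, and $\one=e_1+\dots+e_d$. The convex hull of $0,e_1,\dots,e_d$ is denoted by $\Sigma$. For $x\in\mathbb{R}^d$ we put
$$\sigma_i(x)=x_1+\dots+x_i,\qquad \sigma(x)=(\sigma_1(x),\dots,\sigma_d(x)),\qquad |x|=\sigma_d(x).$$
The symbol $\vol$ always means Lebesgue measure.

\subsection{Injectivity and centroids}
We use Koll\'ar's injectivity theorem in the form given by Esnault and Viehweg.

\begin{theorem}[{\cite[Theorem 2.2]{Kol86}, \cite[\S5]{EV92}}]\label{inj}
Let $W$ be a smooth projective variety, and let $L$ be a Cartier divisor with $L\sim_{\mathbb{Q}}K_W+B+A$. Assume that $B$ is a $\mathbb{Q}$-divisor with simple normal crossings support and coefficients in $[0,1)$, and that $A$ is a semiample $\mathbb{Q}$-divisor. Let $S$ be an effective divisor such that $|kA-S|\neq\emptyset$ for some sufficiently divisible $k>0$. Then $H^i(W,L)\to H^i(W,L+S)$ is injective for all $i$. In particular,
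$$H^0(W,L+S)\longrightarrow H^0(S,(L+S)|_S)$$
is surjective.
\end{theorem}

\begin{theorem}[{Gr\"unbaum \cite{Gru60}}]\label{grunbaum}
Let $Q\subset\mathbb{R}^d$ be a convex body and $H$ a closed half-space containing its centroid. Then $\vol(Q\cap H)\geq(\frac{d}{d+1})^d\vol Q$.
\end{theorem}

\subsection{Iitaka fibration}\label{setup}
From now on $X$ is a smooth projective $n$-fold with $\kappa(X)=d\geq1$, and $R_m=H^0(X,mK_X)$. After a birational modification, the Iitaka fibration is a morphism $f:X\to Y$ with connected fibers onto a smooth projective variety \cite[Theorem 2.1.33]{Laz04}. Its generic fiber $F$ has Kodaira dimension zero. If $d=n$, then $F$ is a point and $b=1$.

\begin{lemma}\label{exponent}
If $b\nmid m$, then $R_m=0$. If $m$ is a sufficiently large multiple of $b$, then $R_m\neq0$.
\end{lemma}

\begin{proof}
Let $\theta$ and $\theta'$ be nonzero sections of $bK_F$ and $mK_F$. Since $\kappa(F)=0$, we have $\dv\theta'=\frac mb\dv\theta$. Write $m=qb+r$ with $0\leq r<b$. Then $\theta'/\theta^q$ is a nonzero regular section of $rK_F$, so $r=0$. This proves the first assertion.

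Choose a very ample divisor $A$ on $Y$ such that $f_*\mathcal{O}_X(bK_X)\otimes\mathcal{O}_Y(A)$ has a nonzero section. As $f$ is the Iitaka fibration, $|qK_X-f^*A|\neq\emptyset$ for some $q>0$. Hence $R_q$ and $R_{q+b}$ are both nonzero, which gives the second assertion.
\end{proof}

Fix a nonempty affine open set $Y^\circ\subset Y$ over which $f$ is smooth, together with
\begin{itemize}
\item an \'etale morphism $z=(z_1,\dots,z_d):Y^\circ\to\mathbb{A}^d$;
\item a section $\Omega$ of $bK_X$ on $f^{-1}(Y^\circ)$ that does not vanish identically on any fiber $F_y=f^{-1}(y)$, $y\in Y^\circ$.
\end{itemize}
Let $b\mid m$. Since $h^0(F,mK_F)=1$, each $s\in R_m$ can be written as
\begin{equation}\label{eq:h}
s=f^*h\cdot\Omega^{m/b}
\end{equation}
with $h\in\mathbb{C}(Y)$. The divisor of $\Omega$ has no vertical component, so $h$ is regular on $Y^\circ$. This identifies $R_m$ with a subspace $V_m\subset\mathcal{O}(Y^\circ)$, and $V_mV_{m'}\subset V_{m+m'}$. Subscripts of $V$ will always be positive multiples of $b$.

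The map $\phi_{mK_X}$ is the composite of $f$ and the map defined by $V_m$. It is birationally equivalent to $f$ exactly when the latter map is birational onto its image. Shrinking $Y^\circ$, we fix $q_1$ such that $V_{q_1}$ has no base point on $Y^\circ$ and separates the points of $Y^\circ$.

The following result is used only for Theorem \ref{uniform}.

\begin{theorem}\label{effective}
There is an integer $r>0$ such that $\phi_{rK_X}$ is birationally equivalent to $f$, and which can be chosen
\begin{enumerate}
\item to depend only on $n$, $b$ and the middle Betti number of a smooth model of the cyclic cover of $F$ defined by $|bK_F|$ \cite[Theorem 1.2]{BZ16};
\item to depend only on $n$ \cite[Theorem 1.1]{OAI26}, \cite[Theorem 1.1(ii)]{HLS26}.
\end{enumerate}
\end{theorem}

\section{The convex body of the canonical ring}

Order $\mathbb{Z}^d$ by declaring $\alpha\prec\beta$ when $(|\alpha|,\alpha_1,\dots,\alpha_{d-1})$ precedes $(|\beta|,\beta_1,\dots,\beta_{d-1})$ lexicographically. This total order is invariant under translation, and $0\prec e_d\prec\dots\prec e_1$. Each element of $\mathbb{N}^d$ has finitely many predecessors in $\mathbb{N}^d$.

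A pair $(y,M)\in Y^\circ\times\mathrm{GL}_d(\mathbb{C})$ gives local coordinates $\zeta=M^{-1}(z-z(y))$ at $y$. For each $m$ and $\alpha\in\mathbb{N}^d$, consider the linear map
$$J_{m,\alpha}:V_m\longrightarrow\bigoplus_{\gamma\in\mathbb{N}^d,\ \gamma\prec\alpha}\mathbb{C}\,\zeta^\gamma$$
that truncates the Taylor series. Its matrix is a regular function of $(y,M)$. We fix a very general pair $(y,M)$, so that each of these countably many maps has its generic rank.

For a nonzero power series $h$ in $\zeta$, let $\nu(h)$ be the least exponent occurring in $h$. Put
$$\Gamma_m=\nu(V_m\setminus\{0\}),\qquad \Delta=\overline{\bigcup_m\tfrac1m\Gamma_m}\subset\mathbb{R}^d_{\geq0}.$$
Then $\#\Gamma_m=P_m$ and $\Gamma_m+\Gamma_{m'}\subset\Gamma_{m+m'}$. In particular, $\Delta$ is convex.

\begin{lemma}\label{body}
The set $\Delta$ is compact and contains $\eps\Sigma$. Moreover, $P_m/m^d$ tends to $\vol\Delta$ as $m\to\infty$ through multiples of $b$. Thus $0<\eps<\infty$ and $v=d!\vol\Delta$.
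\end{lemma}

\begin{proof}
Let $H$ be very ample on $X$. For nonzero $s$ and $h$ as in \eqref{eq:h}, the number $|\nu(h)|=\ord_yh$ is at most the multiplicity of $\dv s$ at a point of $F_y$. It is therefore at most $mK_X\cdot H^{n-1}$, and $\Delta$ is bounded.

If $V_m$ generates $j$-jets at a general point, then it does so at $y$, because the map to $j$-jets is $J_{m,(j+1)e_d}$. In that case $\Gamma_m$ contains all $\alpha\in\mathbb{N}^d$ with $|\alpha|\leq j$. Hence $\eps\Sigma\subset\Delta$.

Some $\Gamma_r$ contains $0,e_1,\dots,e_d$. By Lemma \ref{exponent}, the semigroup $\{(\alpha,m/b):\alpha\in\Gamma_m\}$ therefore generates $\mathbb{Z}^{d+1}$ as a group. By the bound on $|\nu(h)|$, it lies in a semigroup generated by finitely many vectors with last coordinate $1$. The limit now follows from \cite[Proposition 2.1]{LM09}.
\end{proof}

\begin{definition}
For $x,x'\in\mathbb{R}^d_{\geq0}$, write $x'\trianglelefteq x$ if $\sigma_i(x')\leq\sigma_i(x)$ for all $i$. A convex body $Q\subset\mathbb{R}^d_{\geq0}$ is \textbf{Borel-fixed} if $x\in Q$ and $x'\trianglelefteq x$ imply $x'\in Q$.
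\end{definition}

For such a body we clearly have
\begin{equation}\label{eq:interior}
x\in Q,\quad x'\in\mathbb{R}^d_{>0},\quad \sigma_i(x')<\sigma_i(x)\ \text{for all }i\quad\Longrightarrow\quad x'\in\Int Q.
\end{equation}
The next lemma is the analogue for the canonical ring of a result of \cite{FL25}. We prove it by differentiating in the parameters, in the manner of \cite{EKL95}.

\begin{lemma}\label{borel}
The body $\Delta$ is Borel-fixed.
\end{lemma}

\begin{proof}
Let $h\in V_m$ have $\nu(h)=\alpha$ with $\alpha_i>0$. Let $\xi=\zeta_{i+1}\partial/\partial\zeta_i$ if $i<d$, and $\xi=\partial/\partial\zeta_d$ if $i=d$. With the convention $e_{d+1}=0$, we have
$$\nu(\xi h)=\alpha-e_i+e_{i+1}\prec\alpha.$$
The flow $g_\tau$ of $\xi$ consists of affine transformations. For small $\tau$, composing with $g_\tau$ thus amounts to expanding in the coordinates of a pair close to $(y,M)$. The rank of $J_{m,\alpha}$ is constant near $(y,M)$, so its kernels form a vector bundle there. Hence there is a holomorphic family $h_\tau\in V_m$ with $h_0=h$ such that $h_\tau\circ g_\tau$ has no exponent $\prec\alpha$.

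Let $\dot h\in V_m$ be the derivative of $h_\tau$ at $\tau=0$. Then $\dot h+\xi h$ has no exponent $\prec\alpha$, so $\nu(\dot h)=\nu(\xi h)$. This shows that $\alpha-e_i+e_{i+1}\in\Gamma_m$.

Now let $\alpha\in\Gamma_m$ and $\alpha'\in\mathbb{N}^d$, with $\alpha'\trianglelefteq\alpha$ and $\alpha'\neq\alpha$. If $i$ is the first index with $\sigma_i(\alpha')<\sigma_i(\alpha)$, then $\alpha_i>0$. The move above lowers $\sigma_i(\alpha)$ by one and preserves the other partial sums. By induction, $\alpha'\in\Gamma_m$.

Finally, let $x'\trianglelefteq x$ with $x\in\Delta$. Write $x=\lim\alpha^{(k)}/m_k$ with $\alpha^{(k)}\in\Gamma_{m_k}$ and $m_k\to\infty$. Define $\beta^{(k)}\in\mathbb{N}^d$ by
$$\sigma_i(\beta^{(k)})=\min\{\sigma_i(\alpha^{(k)}),\lfloor m_k\sigma_i(x')\rfloor\}.$$
Then $\beta^{(k)}\in\Gamma_{m_k}$ and $\beta^{(k)}/m_k\to x'$.
\end{proof}

We also need to impose vanishing at a second point. Given $y'\in Y^\circ\setminus\{y\}$ and a real number $a\geq0$, put
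$$V_q(a)=\{h\in V_q:\ord_{y'}h\geq qa\},\qquad \Delta(a)=\overline{\bigcup_q\tfrac1q\,\nu(V_q(a)\setminus\{0\})}.$$
Here $\nu$ is still computed at $y$, and $\Delta(0)=\Delta$. Multiplication of sections shows that $\Delta(a)$ is a compact convex subset of $\Delta$, possibly empty, and that
\begin{equation}\label{eq:concave}
\lambda\Delta(a)+(1-\lambda)\Delta(a')\subset\Delta(\lambda a+(1-\lambda)a')\qquad(\lambda\in\mathbb{Q}\cap(0,1)).
\end{equation}
The subspace $V_q(a)$ has codimension at most $\binom{\lceil qa\rceil+d-1}{d}$ in $V_q$, and its dimension is at most $\#(q\Delta(a)\cap\mathbb{Z}^d)$. Dividing by $q^d$ and using Lemma \ref{body}, we get
\begin{equation}\label{eq:loss}
\vol(\Delta\setminus\Delta(a))\leq a^d/d!.
\end{equation}

\section{Lifting lattice points to pluricanonical forms}

\begin{proposition}\label{lift}
Let $m\geq2$ be a multiple of $b$, let $a\geq0$, and let $\beta\in\mathbb{Z}^d$ be an interior point of $(m-1)\Delta(a)$. Then there is $h\in V_m$ with $\nu(h)=\beta-\one$. If $(m-1)a\geq d$, we can also arrange that $h(y')=0$.
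\end{proposition}

\begin{proof}
We construct a divisor $S$ over the fiber $F_y$, write down the required form on $S$, and extend it by Theorem \ref{inj}. Note that all entries of $\beta$ are positive.

\smallskip
\emph{Step 1: a weight.}
By the definition of $\Delta(a)$, there are finitely many nonzero $h_1,\dots,h_p\in V_{q_0}(a)$ such that $\beta$ is interior to the convex hull $\Pi$ of the points $(m-1)\nu(h_j)/q_0$. We have taken powers to reach a common degree $q_0$. Scale each $h_j$ so that the coefficient of $\zeta^{\nu(h_j)}$ is $1$.

Let $\Lambda$ be the finite set $\Gamma_m\cup\{\nu(h_1),\dots,\nu(h_p)\}$. There is a primitive vector $w\in\mathbb{Z}_{>0}^d$ such that
$$w\cdot\gamma>w\cdot\alpha\qquad\text{whenever }\alpha\in\Lambda,\ \gamma\in\mathbb{N}^d,\ \gamma\succ\alpha.$$
Indeed, take the linear form $w\cdot\gamma$ to be a positive multiple of $N^d|\gamma|+\sum_{i<d}N^{d-i}\gamma_i$, where $N$ is an integer exceeding $|\alpha|$ for all $\alpha\in\Lambda$. Call the sum of the terms of least $w$-weight of a power series its \emph{leading part}. The leading part of $h_j$ is $\zeta^{\nu(h_j)}$. The leading part of any nonzero $h\in V_m$ is a multiple of $\zeta^{\nu(h)}$.

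\smallskip
\emph{Step 2: a divisor over $F_y$.}
Choose a basis $u_1,\dots,u_d$ of $\mathbb{Z}^d$ with $w\cdot u_i=0$ for $i<d$ and $w\cdot u_d=1$. Put $t_i=\zeta^{u_i}\in\mathbb{C}(Y)$. Each $\zeta^\gamma$ is the product of $t_d^{\,w\cdot\gamma}$ and a Laurent monomial in $t_1,\dots,t_{d-1}$. With $T=(\mathbb{C}^*)^{d-1}$, these expressions define a birational morphism $T\times\mathbb{A}^1\to\mathbb{A}^d$, which contracts $T\times\{0\}$ to the origin.

Let $U\subset Y^\circ$ be a Zariski neighborhood of $y$ in which $y$ is the only zero of $\zeta$. Then
$$W^\circ=f^{-1}(U)\times_{\mathbb{A}^d}(T\times\mathbb{A}^1)$$
is smooth over $T\times\mathbb{A}^1$. Its dense open subset $\{t_d\neq0\}$ is isomorphic to an open subset of $X$, and
$$S^\circ=\{t_d=0\}=F_y\times T$$
is a prime divisor. If $h\in\mathcal{O}(Y^\circ)$ has leading part $h_w$ of weight $k$, then $f^*h$ has order $k$ along $S^\circ$, and $f^*(h/t_d^k)$ restricts there to the Laurent polynomial $h_w/t_d^k$.

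\smallskip
\emph{Step 3: the extension.}
Choose a rational $\eta>0$ with $\beta\pm\eta u_i\in\Pi$ for all $i$. These points are rational convex combinations of the points $(m-1)\nu(h_j)/q_0$. So for $q$ sufficiently large and divisible there are products $h_i^\pm\in V_q(a)$ of the $h_j$ with leading parts
$$\zeta^{q\beta/(m-1)}\,t_i^{\pm c},\qquad c=\frac{q\eta}{m-1}\in\mathbb{Z}_{>0}.$$
Let $s_i^\pm\in R_q$ be the corresponding forms, and put
$$\Phi=s_d^+s_d^-\prod_{i<d}(s_i^++s_i^-)^2\in R_{2dq},\qquad \delta=\frac{m-1}{2dq}.$$
We may assume that $\delta<1/2$. The function $h_\Phi\in V_{2dq}$ corresponding to $\Phi$ has leading part
\begin{equation}\label{eq:lead}
\zeta^{\beta/\delta}\prod_{i<d}(t_i^c+t_i^{-c})^2.
\end{equation}

Choose a birational morphism $\mu:W\to X$ from a smooth projective variety such that
\begin{itemize}
\item the valuation of $S^\circ$ is given by a prime divisor $S\subset W$;
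\item the order of vanishing along $F_{y'}$ is given by a prime divisor $S'\subset W$;
\item $g=s_d^+/s_d^-$ is a morphism $W\to\mathbb{P}^1$;
\item $S+\mu^*\dv\Phi$ has simple normal crossings support.
\end{itemize}
Let $G_0$ and $G_\infty$ be the divisors of zeros and poles of $g$. Since $\ord_Sg=2c>0$, we have $S\leq G_0$ and $S\cap G_\infty=\emptyset$. Also
\begin{equation}\label{eq:min}
\mu^*\dv s_d^--G_\infty=\min\{\mu^*\dv s_d^+,\ \mu^*\dv s_d^-\}.
\end{equation}
Therefore
$$D=\delta\,(\mu^*\dv\Phi-G_\infty)$$
is effective. By \eqref{eq:lead}, and because $\Omega$ does not vanish identically on $F_y$, the coefficient of $S$ in $D$ is the positive integer $w\cdot\beta$. So $\lfloor D\rfloor\geq S$, and $S$ is not a component of $\{D\}$. Set
$$L=K_W+(m-1)\mu^*K_X-\lfloor D\rfloor\sim_{\mathbb{Q}}K_W+\{D\}+\delta G_0.$$
As $G_0$ is semiample and contains $S$, Theorem \ref{inj} shows that
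\begin{equation}\label{eq:onto}
H^0(W,L+S)\longrightarrow H^0(S,(L+S)|_S)
\end{equation}
is surjective. Its source is a subspace of $H^0(W,K_W+(m-1)\mu^*K_X)=R_m$.

\smallskip
\emph{Step 4: a section on $S$.}
Since $b\mid m$, we can form the rational $m$-canonical form
$$s_0=f^*(\zeta^{\beta-\one})\,\Omega^{m/b}.$$
As a rational section of $L+S$, it has the integral divisor
$$Z=\mu^*\dv s_0+K_{W/X}-\lfloor D\rfloor+S.$$
We claim that $S$ is not a component of $Z$ and that $Z|_S\geq0$.

Consider the multivalued $n$-form $\omega=s_0/\Phi^\delta$. This means that $\omega^{2dq}=s_0^{2dq}/\Phi^{m-1}$ is a rational $2dq$-canonical form, and the divisor and residue of $\omega$ are defined through this power. On $W$ we have
\begin{equation}\label{eq:div}
\dv_W\omega+S=Z-\{D\}-\delta G_\infty.
\end{equation}
Write $\Omega=\theta\cdot f^*(d\zeta_1\wedge\dots\wedge d\zeta_d)^b$, where $\theta$ is a section of $bK_{X/Y}$ over $Y^\circ$. Its restriction $\theta_y\in H^0(F_y,bK_{F_y})$ is nonzero. Since $u_1,\dots,u_d$ is a basis of $\mathbb{Z}^d$, on $W^\circ$ we have, up to a root of unity,
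$$\omega=\Bigl(\frac{h_\Phi}{\zeta^{\beta/\delta}}\Bigr)^{-\delta}\frac{dt_1}{t_1}\wedge\dots\wedge\frac{dt_d}{t_d}\wedge\theta^{1/b}.$$
By \eqref{eq:lead}, $\omega$ has a simple pole along $S$. So $S$ is not a component of $Z$, by \eqref{eq:div}. On the birational model $F_y\times T$ of $S$, the residue of $\omega$ is
$$\rho=\prod_{i<d}(t_i^c+t_i^{-c})^{-2\delta}\,\frac{dt_1}{t_1}\wedge\dots\wedge\frac{dt_{d-1}}{t_{d-1}}\wedge\theta_y^{1/b}.$$
Thus, up to a normalizing constant,
$$\int_S|\rho|^2=\Bigl(\int_{\mathbb{C}^*}|t^c+t^{-c}|^{-4\delta}\,\frac{|dt|^2}{|t|^2}\Bigr)^{d-1}\int_{F_y}|\theta_y|^{2/b}.$$
This is finite. Indeed, $\theta_y$ is holomorphic on the compact manifold $F_y$. The integral over $\mathbb{C}^*$ converges at the simple zeros of $t^c+t^{-c}$ because $4\delta<2$, and it converges at $0$ and $\infty$ because $c\delta>0$.

Finiteness of the integral forces every coefficient of $\dv_S\rho$ to exceed $-1$. By \eqref{eq:div} and adjunction,
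$$Z|_S=\dv_S\rho+\{D\}|_S.$$
Hence the integral divisor $Z|_S$ has all coefficients greater than $-1$, and the claim follows.

\smallskip
\emph{Step 5: conclusion.}
By the claim, $s_0$ restricts to a nonzero regular section of $(L+S)|_S$. Lift it by \eqref{eq:onto} to $s\in H^0(W,L+S)\subset R_m$, and let $h\in V_m$ correspond to $s$. The function $s/s_0=f^*(h/\zeta^{\beta-\one})$ restricts to $1$ on $S$. By Step 2, the leading part of $h$ is $\zeta^{\beta-\one}$. By Step 1, $\nu(h)=\beta-\one$.

Suppose that $(m-1)a\geq d$. All the $s_i^\pm$ vanish to order at least $qa$ along $F_{y'}$. Using \eqref{eq:min}, we see that the coefficient of $S'$ in $D$ is at least $2d\delta qa=(m-1)a\geq d$. Its coefficient in $K_{W/X}$ is $d-1$, because $F_{y'}$ is smooth of codimension $d$. Since
$$\mu^*\dv s+K_{W/X}\geq\lfloor D\rfloor-S$$
and $S'\neq S$, the form $s$ vanishes on $F_{y'}$. As $\Omega$ does not vanish identically there, $h(y')=0$.
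\end{proof}

Taking $a=0$, we obtain for every multiple $m\geq2$ of $b$ the inclusions
\begin{equation}\label{eq:sandwich}
\bigl(\mathbb{Z}^d\cap\Int((m-1)\Delta)\bigr)-\one\ \subset\ \Gamma_m\ \subset\ \mathbb{Z}^d\cap m\Delta.
\end{equation}

\section{Separating two fibers}

The constant $d+1$ in the next statement comes from the fact that $\one$ is the centroid of $(d+1)\Sigma$.

\begin{proposition}\label{separate}
Let $m$ be a multiple of $b$ with $(m-1)\eps>d+1$. For every $y'\in Y^\circ\setminus\{y\}$ there is $h\in V_m$ with $h(y)\neq0$ and $h(y')=0$.
\end{proposition}

\begin{proof}
Choose a rational number $\tau$ with
$$\frac1{m-1}<\tau\leq\frac{\eps}{d+1}.$$
The simplex $(d+1)\tau\Sigma$ lies in $\Delta$ and has centroid $\tau\one$. We claim that
\begin{equation}\label{eq:centroid}
\tau\one\in\Int\Delta(a)\qquad\text{for }0\leq a<d\tau.
\end{equation}
If not, there is a closed half-space $H$ that contains $\tau\one$ and meets the convex set $\Delta(a)$ in a set of measure zero. By Theorem \ref{grunbaum},
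$$\vol(\Delta\setminus\Delta(a))\geq\vol\bigl(H\cap(d+1)\tau\Sigma\bigr)\geq\frac{(d\tau)^d}{d!}>\frac{a^d}{d!}.$$
This contradicts \eqref{eq:loss}.

By the choice of $q_1$ in Section \ref{setup}, some element of $V_{q_1}$ vanishes at $y'$ and not at $y$. Hence $0\in\Delta(1/q_1)$. Put $\lambda=1/((m-1)\tau)$, a rational number in $(0,1)$. By \eqref{eq:concave} and \eqref{eq:centroid},
$$\frac{\one}{m-1}=\lambda\tau\one\in\Int\Delta(a'),\qquad\text{where }a'=\lambda a+\frac{1-\lambda}{q_1}.$$
As $a$ increases to $d\tau$, the term $\lambda a$ tends to $d/(m-1)$. We may therefore choose $a$ so that $(m-1)a'\geq d$. Proposition \ref{lift}, applied to $a'$ and $\beta=\one$, gives $h\in V_m$ with $\nu(h)=0$ and $h(y')=0$.
\end{proof}

\section{Counting lattice points}

\begin{proposition}\label{count}
Let $Q\subset\mathbb{R}^d_{\geq0}$ be a Borel-fixed convex body containing $t\Sigma$, where $t>0$. Then
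\begin{enumerate}
\item $\#(Q\cap\mathbb{Z}^d)\leq\vol Q\cdot\prod_{i=1}^d(1+i/t)$;
\item $\#(\Int Q\cap\mathbb{Z}^d)\geq\vol Q\cdot\prod_{i=1}^d(1-i/t)$ if $t\geq d$.
\end{enumerate}
\end{proposition}

\begin{remark}
Both inequalities are instances of conjectures of Betke, Henk and Wills recorded by Freyer and Lucas \cite{FL21}, whose results give them with $i$ replaced by $d$. Wang and Xue \cite{WX26} proved the conjectured upper bound for all convex bodies, so (1) is a special case of their theorem. We include a short proof of this case. Their lower bound gives (2) with the smaller factor $1-d(d+1)/(2t)$, and in full for $d=2$.
\end{remark}

For $u\in\mathbb{R}^d$, let $u^\uparrow$ be its nondecreasing rearrangement. Put
$$\widehat Q=\{u\in\mathbb{R}^d_{\geq0}:u^\uparrow\in\sigma(Q)\}.$$
This set is symmetric and has volume $d!\vol Q$. Because $Q$ is Borel-fixed, $\widehat Q$ is stable under decreasing the coordinates within $\mathbb{R}^d_{\geq0}$. It contains the cube $[0,t]^d$, since $te_1\in Q$.

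\begin{lemma}\label{coupling}
If $t\geq d$, then
$$\vol\{u\in\widehat Q:u_j>j\text{ for all }j\}\geq\vol\widehat Q\cdot\prod_{j=1}^d\Bigl(1-\frac jt\Bigr).$$
\end{lemma}

\begin{proof}
A uniform random point of $\widehat Q$ is obtained by applying a uniform random permutation to a uniform random point $U$ of $\sigma(Q)$. Given $U$, the probability that $u_j>j$ for all $j$ is a nondecreasing function of each coordinate of $U$. The asserted inequality is an equality for the cube $[0,t]^d$. So it suffices to couple $U$ with a uniform random point $U'$ of the simplex $\{0\leq u_1\leq\dots\leq u_d\leq t\}$ in such a way that $U_k\geq U'_k$ for all $k$.

We construct the coordinates in turn, starting from $U_0=U'_0=0$. Suppose that those of index less than $k$ have been chosen, with $U_{k-1}\geq U'_{k-1}$, and condition on them. If $U_{k-1}\geq t$, then $U_k\geq U_k'$ automatically.

Otherwise, let $C\subset\mathbb{R}^{d-k+1}$ be the slice of $\sigma(Q)$ with first coordinates $U_1,\dots,U_{k-1}$. It is a convex body containing $(t,\dots,t)$, and $u_k\geq U_{k-1}$ on it. For $U_{k-1}\leq x\leq t$, the homothety with center $(t,\dots,t)$ and ratio $(t-x)/(t-U_{k-1})$ maps $C$ into $C\cap\{u_k\geq x\}$. Hence the conditional probabilities satisfy
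$$\Pr(U_k\geq x)\geq\Bigl(\frac{t-x}{t-U_{k-1}}\Bigr)^{d-k+1}\geq\Bigl(\frac{t-x}{t-U'_{k-1}}\Bigr)^{d-k+1}=\Pr(U'_k\geq x).$$
For $x<U_{k-1}$ the left side is $1$, and for $x>t$ the right side is $0$. Choosing $U_k$ and $U'_k$ at the same random quantile of their conditional distributions therefore gives $U_k\geq U'_k$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{count}]
There is a bijection $k\mapsto p$ from $\mathbb{Z}_{>0}^d$ to the set of ordered $d$-tuples of distinct positive integers: $p_j$ is the $k_j$-th positive integer not among $p_1,\dots,p_{j-1}$. Its inverse is given by
\begin{equation}\label{eq:code}
k_j=p_j-\#\{i<j:p_i<p_j\}.
\end{equation}

(1) Let $\alpha\in Q\cap\mathbb{Z}^d$. Let $p$ be any of the $d!$ orderings of the distinct integers $\sigma_r(\alpha)+r$, $1\leq r\leq d$. If $p_j=\sigma_r(\alpha)+r$, then exactly $r-1$ entries of $p$ are smaller than $p_j$. So \eqref{eq:code} gives
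$$k_j=\sigma_r(\alpha)+1+\#\{i>j:p_i<p_j\}\leq\sigma_r(\alpha)+c_j,\qquad c_j=d-j+1.$$
Thus the unit cube $\prod_j(k_j-c_j-1,\,k_j-c_j]$ lies in
$$B=\{u\in\mathbb{R}^d:u_j>-c_j\text{ for all }j,\ \ u^+\in\widehat Q\},$$
where $u^+_j=\max\{u_j,0\}$. Different pairs $(\alpha,p)$ give disjoint cubes, so $d!\,\#(Q\cap\mathbb{Z}^d)\leq\vol B$.

Let $A_r$ be the $(d-r)$-dimensional volume of $\widehat Q\cap\{u_1=\dots=u_r=0\}$, with $A_d=1$. It equals $(d-r)!$ times the volume of $Q_r=Q\cap\{x_1=\dots=x_r=0\}$. Since $Q_{r-1}$ contains the cone over $Q_r$ with vertex $te_r$, we have $A_{r-1}\geq tA_r$. Splitting $B$ according to the set $I$ of negative coordinates, we find
$$\vol B=\sum_{I\subset\{1,\dots,d\}}A_{\#I}\prod_{j\in I}c_j\leq A_0\prod_{j=1}^d\Bigl(1+\frac{c_j}{t}\Bigr).$$
As $A_0=d!\vol Q$, this proves (1).

(2) Let $u\in\widehat Q$ satisfy $u_j>j$ for all $j$, and put $k_j=\lceil u_j-j\rceil$. By \eqref{eq:code}, the corresponding tuple $p$ satisfies $p_j\leq k_j+j-1<u_j$. Hence each coordinate of $p^\uparrow$ is smaller than the corresponding coordinate of $u^\uparrow$. The $p_j$ are distinct and positive, so $p^\uparrow=\sigma(\beta)$ with $\beta\in\mathbb{Z}^d_{>0}$. By \eqref{eq:interior}, $\beta\in\Int Q$.

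Each $\beta$ arises from at most $d!$ vectors $k$, and each $k$ arises from a set of points $u$ of volume at most $1$. Therefore
$$d!\,\#(\Int Q\cap\mathbb{Z}^d)\geq\vol\{u\in\widehat Q:u_j>j\text{ for all }j\},$$
and Lemma \ref{coupling} gives (2).
\end{proof}

The last count concerns products of pluricanonical forms.

\begin{proposition}\label{products}
Let $m$ be a multiple of $b$ such that $c=m-1-(d+1)/\eps$ is positive. Then
$$P_{m,l}\geq \frac{v\,(lc)^d}{d!}\qquad\text{for every }l\geq1.$$
\end{proposition}

\begin{proof}
Let $\alpha\in lc\Delta\cap\mathbb{Z}^d$. For $0\leq j<l$, define $\alpha^{(j)}\in\mathbb{N}^d$ by
$$\sigma_i(\alpha^{(j)})=\Bigl\lfloor\frac{\sigma_i(\alpha)+j}{l}\Bigr\rfloor.$$
By Hermite's identity, $\sum_j\alpha^{(j)}=\alpha$. Since $\eps e_1\in\Delta$, the point $x=\alpha/l+(d+1)e_1$ lies in $c\Delta+\frac{d+1}{\eps}\Delta=(m-1)\Delta$. Moreover,
$$\sigma_i(\alpha^{(j)}+\one)<\frac{\sigma_i(\alpha)}l+1+i\leq\sigma_i(x)\qquad(1\leq i\leq d).$$
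By Lemma \ref{borel} and \eqref{eq:interior}, $\alpha^{(j)}+\one$ is interior to $(m-1)\Delta$. So $\alpha^{(j)}\in\Gamma_m$ by \eqref{eq:sandwich}.

It follows that $\alpha$ is the value of $\nu$ on a product of $l$ elements of $V_m$. Functions with distinct values are linearly independent, so $P_{m,l}\geq\#(lc\Delta\cap\mathbb{Z}^d)$. Rounding down all coordinates maps the Borel-fixed body $lc\Delta$ into itself. Its number of lattice points is therefore at least its volume, which is $v(lc)^d/d!$.
\end{proof}

\section{Proof of \ref{main}, \ref{uniform} and \ref{optimal}}

\begin{proof}[Proof of Theorem \ref{main}]
(1) By Proposition \ref{separate}, $V_m\neq0$. Suppose that the map defined by $V_m$ is not birational onto its image. Then every point of some dense open subset of $Y^\circ$ has the same image as another point of $Y^\circ$, neither being a base point. We may choose the very general point $y$ of Section 3 in this subset, and this contradicts Proposition \ref{separate}. Hence $\phi_{mK_X}$ is birationally equivalent to $f$.

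The Hilbert function of the $d$-dimensional variety $Y_m$ is $l\mapsto P_{m,l}$, so $\deg Y_m=\lim_l d!\,P_{m,l}/l^d$. The lower bound follows from Proposition \ref{products}. The upper bound follows from $P_{m,l}\leq P_{lm}$ and Lemma \ref{body}.

(2) Recall that $P_m=\#\Gamma_m$. For the upper bound, use $\Gamma_m\subset m\Delta$ and apply Proposition \ref{count}(1) to $Q=m\Delta$ and $t=m\eps$. For the lower bound, note that $m\geq2$, use \eqref{eq:sandwich}, and apply Proposition \ref{count}(2) to $Q=(m-1)\Delta$ and $t=(m-1)\eps$. In both cases the hypotheses hold by Lemmas \ref{body} and \ref{borel}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{uniform}]
Take $r$ from Theorem \ref{effective}(2). Then $\eps\geq1/r$ by \eqref{eq:r}. Put
$$c_0=1+(n+1)r,\qquad C_n=2^nc_0.$$
If $m\geq C_n$ is a multiple of $b$, then $m>1+(d+1)/\eps$, so $\phi_{mK_X}$ is birationally equivalent to $f$. By Theorem \ref{main} and Proposition \ref{products}, the four numbers
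$$\deg Y_m,\qquad d!\,P_m,\qquad \frac{d!\,P_{m,l}}{l^d},\qquad \frac{d!\,P_{lm}}{l^d}$$
lie between $v(m-c_0)^d$ and $v(m+c_0)^d$. Each of the three ratios therefore lies between
$$\Bigl(\frac{m-c_0}{m+c_0}\Bigr)^n\geq1-\frac{2nc_0}{m}\qquad\text{and}\qquad\Bigl(1+\frac{c_0}m\Bigr)^n\leq1+\frac{2^nc_0}{m}.$$
This proves the theorem. Taking $r$ from Theorem \ref{effective}(1) gives the variant stated in the introduction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{optimal}]
A product with an abelian variety has the same canonical ring, so we may assume that $n=d+1$. Fix an elliptic curve $E$. We use the following consequence of the ramification formula. Let $Z\to\mathbb{P}^d$ be a Galois cover with group $G$ and $Z$ smooth, whose ramification index is $N$ over each component of the reduced branch divisor $B$. Then
\begin{equation}\label{eq:invariant}
H^0(Z,mK_Z)^G=H^0\bigl(\mathbb{P}^d,\ mK_{\mathbb{P}^d}+\lfloor m(1-1/N)\rfloor B\bigr).
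\end{equation}

(1) Let $B$ be the union of $2d+3$ hyperplanes $\{\ell_i=0\}$ in general position. Embed $\mathbb{P}^d$ in $\mathbb{P}^{2d+2}$ by the forms $\ell_i$. Let $Z$ be its preimage under the map that squares all homogeneous coordinates. Then $Z$ is a smooth connected complete intersection, and $Z\to\mathbb{P}^d$ is Galois with ramification index $2$ along $B$. The group $G$ is the $\mathbb{F}_2$-vector space generated by the sign changes $\gamma_1,\dots,\gamma_{2d+3}$, subject to the single relation $\sum\gamma_i=0$.

Let $p,p'$ be a basis of $E[2]$. Define $\chi:G\to E[2]$ by
$$\chi(\gamma_1)=p,\qquad\chi(\gamma_2)=p',\qquad\chi(\gamma_i)=p+p'\quad(i\geq3).$$
This respects the relation because $2d+1$ is odd. Let $G$ act on $E$ by translation through $\chi$, and let $X$ be a resolution of $(Z\times E)/G$. The general fiber of $X\to\mathbb{P}^d$ is $E$.

The stabilizer of a point of $Z$ is generated by some of the $\gamma_i$, which act by changing the signs of distinct local coordinates. A nontrivial element that fixes a point of $Z\times E$ lies in $\ker\chi$, so it is not one of the $\gamma_i$. It is therefore an involution with at least two eigenvalues $-1$ at that point. Thus the quotient map is \'etale in codimension one, and $(Z\times E)/G$ has canonical singularities by the Reid--Tai criterion. Hence
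$$H^0(X,mK_X)=H^0(Z\times E,mK_{Z\times E})^G=H^0(Z,mK_Z)^G.$$
By \eqref{eq:invariant}, this is $H^0(\mathbb{P}^d,\mathcal{O}(a_m))$, where
$$a_m=\begin{cases}m/2&\text{if $m$ is even},\\ (m-1)/2-(d+1)&\text{if $m$ is odd}.\end{cases}$$
So $X\to\mathbb{P}^d$ is the Iitaka fibration, and $b=1$, $\eps=1/2$, $v=2^{-d}$. For $m=2d+3=1+(d+1)/\eps$ we have $a_m=0$, so $\phi_{mK_X}$ is constant. Finally, $\deg Y_m=a_m^d$ for $a_m>0$, and $P_m=\frac1{d!}\prod_{i=1}^d(a_m+i)$ for $a_m\geq-d$. These are the upper bounds of Theorem \ref{main} when $m$ is even, and the lower bounds when $m$ is odd.

(2) Fix $m\geq2$, and let $N\geq\max\{m,d+3\}$. Let $Z\to\mathbb{P}^d$ be the cyclic cover of degree $N$ branched along a smooth hypersurface of degree $N$. Let its Galois group $G$ act faithfully on $E$ by translations. Then $G$ acts freely on $Z\times E$, and $X=(Z\times E)/G$ is smooth with $H^0(X,qK_X)=H^0(Z,qK_Z)^G$ for all $q$.

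By \eqref{eq:invariant}, $X\to\mathbb{P}^d$ is the Iitaka fibration, $v=(N-d-2)^d$, and
$$H^0(X,mK_X)=H^0\bigl(\mathbb{P}^d,\mathcal{O}((m-1)N-m(d+1))\bigr).$$
As $N\to\infty$, both $\deg Y_m/(vm^d)$ and $d!\,P_m/(vm^d)$ tend to $(1-1/m)^d$.
\end{proof}

\begin{remark}
The constant $C_n=2^n(1+(n+1)r)$ is only as explicit as the degree $r$ in Theorem \ref{effective}. Theorems \ref{main} and \ref{uniform} include the case $d=n$, but the examples above do not, and we do not claim that the constants of Theorem \ref{main} are optimal among varieties of general type.
\end{remark}

\end{document}
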